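\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[square,semicolon]{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\mms}{\textsc{mms}}
\newcommand{\gmms}{\textsc{gmms}}
\newcommand{\efo}{\textsc{ef1}}

\title{Groupwise Maximin Share Fairness\\ up to Polylogarithmically Many Extra Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to $n$ agents with additive valuation functions. \emph{Groupwise maximin share fairness} (\gmms) asks that every agent receive her maximin share within every group that contains her. Exact \gmms{} allocations need not exist, and the known guarantees lose a constant factor, currently $2/3$, however large the group is. We show that, in the ordinal sense introduced by Budish, the loss vanishes for large groups. Every instance has a complete allocation in which, simultaneously for all groups $J$, every member of $J$ receives the \emph{full} value that she could secure by dividing the goods of $J$ into $|J|+O(\log^4 n)$ bundles. The same holds for all responsive valuations over $m$ goods, with $O(\log^4 m)$ extra bundles. Both results follow from an approximate competitive equilibrium with equal budgets that allocates every good exactly once and misprices the goods by a polylogarithmic \emph{total} amount for each agent. To construct it, we sell the goods in rounds of geometrically decreasing supply and round the resulting lotteries by a discrepancy argument in which each round absorbs the errors of the previous one.
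\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a natural benchmark for an agent is her \emph{maximin share} (\mms): the value she secures by splitting the goods into $n$ bundles and taking the worst one \citep{Budish11}. This benchmark ignores what the others receive, so it permits allocations in which a few agents have treated each other very unequally. \citet{BBMN18} addressed this with \emph{groupwise maximin share fairness} (\gmms), under which the same test must be passed inside every group $J$ of agents, with respect to the goods that $J$ received.

Since \mms{} allocations need not exist \citep{KPW18}, neither do \gmms{} allocations, and research has turned to multiplicative approximations. The factor rose from $1/2$ \citep{BBMN18} to $4/7$ \citep{AMN20,CKMS21}, then to $\phi-1\approx0.618$ in the work of \citet{AKMS26}, which is our starting point, and most recently to $2/3$ \citep{AKS26}. In these last two works the analysis is tight for the algorithm. The guarantees of \citet{AKMS26} are also weakest for large populations. It is therefore natural to ask whether large groups are inherently hard to treat fairly.

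We study this question through the other standard relaxation of the maximin share, which goes back to \citet{Budish11}. Instead of discounting an agent's value, it lets her split the goods into a few more bundles than there are agents. We say that an allocation is \emph{\gmms{} with slack $d$} if every member of every group $J$ receives at least her maximin share for $|J|+d$ bundles of the goods of $J$. Slack $0$ is exact \gmms. Slack $n-1$ is easy: in an allocation that is envy-free up to one good (\efo) \citep{LMMS04,Budish11}, deleting $|J|-1$ goods leaves the goods of $J$ worth at most $|J|$ times the agent's own bundle, so $2|J|-1$ bundles suffice. We are not aware of any earlier groupwise guarantee with sublinear slack for general additive instances.

\smallskip
\noindent\textbf{Our Contributions.}
We show that polylogarithmic slack is always enough.
\begin{itemize}[leftmargin=20pt,itemsep=4pt]
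\item Every additive instance has a complete allocation that is \gmms{} with slack $O(\log^4 n)$ (Theorem~\ref{thm:additive}). For groups of size $\omega(\log^4 n)$ the number of bundles is thus $(1+o(1))|J|$, with no loss in value and no assumption on the sizes of the goods.
\item For responsive valuations, which include additive, budget-additive and unit-demand ones, slack $O(\log^4 m)$ suffices (Theorem~\ref{thm:responsive}).
\item Both results rest on an approximate competitive equilibrium from equal incomes that is exactly feasible and complete (Theorem~\ref{thm:prices}).
\item In multiplicative terms, the same allocation gives an agent a $1-2\varepsilon$ fraction of her usual maximin share in any group that holds $O(\varepsilon^{-1}\log^4 n)$ shares' worth of $\varepsilon$-small goods, whatever large goods it also holds (Corollary~\ref{cor:mult}).
\end{itemize}
These are existence results. They are incomparable with the multiplicative guarantees above, which remain the relevant ones for small groups. In particular, we do not improve the worst-case factor $2/3$ over all groups.

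\smallskip
\noindent\textbf{Technical Considerations.}
Prices can certify fairness for all groups at once. If every bundle costs at most $1$, then any split of the goods of $J$ into more than $|J|$ parts has a part that costs less than $1$. So it suffices that no agent prefers such a part to her own bundle. Equilibria of this kind exist in lotteries, and the difficulty is to round them. The rounding must satisfy every agent, and it must also place every good without making bundles too expensive.

To gain flexibility, we let agents buy \emph{slots}, i.e., promises to receive one good from a large set. Filling the slots requires some spare supply in every part of the market. But the spare goods end up in somebody's bundle, and an agent who values many parts of the market may see a large number of them. Our main idea is to resell the spare supply. Round $r$ offers a $2^{-r}$ fraction of every good at its own price, and only to slots whose sets are proportionally larger. An agent who values many spare goods can then buy them in a late round, so her bundle already reflects their price.

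The rounds also drive the rounding. An error made in round $r$ is passed to the slots of round $r+1$, which spread it over larger sets, until it reaches supply of price zero. This propagation is linear and does not increase a price-weighted $\ell_1$ norm, so a single application of Banaszczyk's theorem controls all of it. Finally, the rounds make the graph of slots and goods well connected, which lets us fill the slots while giving away few goods at late, low prices.

\smallskip
\noindent\textbf{Related Work.}
The price argument above is due to \citet{Budish11}, whose approximate equilibrium guarantees the maximin share for $n+1$ bundles but may over- or under-allocate goods. Prices also define the AnyPrice share of \citet{BEF21}, and \citet{AKS26} obtain their $2/3$ guarantee from the prices of a matching market. For feasible allocations and the single group $J=N$, ordinal guarantees include $\lfloor 3n/2\rfloor$ bundles \citep{HSS22} and $4\lceil n/3\rceil$ bundles \citep{AGST24}. That case is not our focus. There one may assume that all agents rank the goods identically \citep{BL16}, whereas no such reduction is known for \gmms. An epistemic relaxation of \gmms{} for large populations is studied in \citep{EGMMS}; our guarantees concern the bundles that the groups actually hold. On the negative side, no multiplicative factor above $20/21$ is possible even for \mms{} \citep{EG26}.

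\smallskip
\noindent\textit{Rounding.}
Several of our tools are borrowed. Replacing a good by a set of better ones adapts the grouping idea of \citet{KK82}. Rounding by repeated halving is due to \citet{LSV86}, and \citet{Rothvoss13} applied discrepancy theory to configuration programs. The use of cut counting to show that a perfect matching survives sampling follows \citet{GKK10}.

\section{Preliminaries}

An instance consists of a set $N$ of $n\ge2$ agents, a set $M$ of $m\ge 2$ goods, and valuation functions $v_i:2^M\to\mathbb R_{\ge0}$. A complete \emph{allocation} is a partition $\mathcal A=(A_1,\dots,A_n)$ of $M$, and we write $A_J=\bigcup_{j\in J}A_j$. For $p:M\to\mathbb R$ we write $p(S)=\sum_{g\in S}p(g)$. Logarithms are in base $2$, and all implicit constants are absolute.

A valuation $v_i$ is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$. It is \emph{responsive} if there is a linear order $\succeq_i$ on $M$ such that $v_i(S)\ge v_i(P)$ whenever some injection $f:P\to S$ has $f(g)\succeq_i g$ for all $g\in P$. Additive valuations are responsive, and responsive valuations are monotone.

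\subsection{Share-based fairness notions}

For $S\subseteq M$, the \emph{$k$-maximin share} $\bmu_i(k,S)$ is the maximum of $\min_{s} v_i(P_s)$ over all partitions $(P_1,\dots,P_k)$ of $S$ into possibly empty parts.

\begin{definition}
For an integer $d\ge0$, an allocation $\mathcal A$ is \emph{\gmms{} with slack $d$} if $v_i(A_i)\ge\bmu_i(|J|+d,A_J)$ for every $J\subseteq N$ and every $i\in J$.
\end{definition}

If $m<n$, giving the goods to distinct agents is \gmms{} with slack $1$, since every relevant partition has an empty part. We therefore assume $m\ge n$ from now on.

\subsection{Two rounding tools}

\begin{theorem}[Follows from \citealp{Banaszczyk98}]\label{thm:bana}
Let $z_1,\dots,z_k$ and $u_1,\dots,u_Q$ be vectors in a Euclidean space, with $\|z_j\|\le2$ for all $j$. There are signs $\chi_j\in\{-1,1\}$ such that
\[
\Big|\Big\langle u_s,\sum_j\chi_jz_j\Big\rangle\Big|\le10\,\|u_s\|\sqrt{2\ln(4Q)}\qquad\text{for all }s.
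\]
\end{theorem}

Indeed, Banaszczyk's theorem says that vectors of norm at most $1/5$ have a signed sum in any convex body of standard Gaussian measure at least $1/2$. By a union bound, the slabs $|\langle u_s,x\rangle|\le\|u_s\|\sqrt{2\ln(4Q)}$ intersect in such a body.

\begin{theorem}[\citealp{KS96}]\label{thm:karger}
If every cut of a weighted graph on $\nu$ vertices has weight at least $c>0$, then for every integer $k\ge1$ at most $\nu^{2k}$ cuts have weight at most $kc$.
\end{theorem}

We also use Hoeffding's inequality and the following Chernoff bound: a sum $X$ of independent indicators satisfies $\Pr[X\ge a]\le2^{-a}$ whenever $a\ge6\,\mathbb E[X]$.

\section{A Market with Rounds and an $O(\log^4 m)$ Guarantee}\label{sec:main}

Our main technical result is the following.

\begin{theorem}\label{thm:prices}
There is a constant $C$ such that every instance with responsive valuations has a complete allocation $\mathcal A$, prices $p:M\to[0,1]$ and personal prices $p_i:M\to[0,1]$, $i\in N$, such that for every agent $i$:
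\begin{enumerate}[label=\textup{\alph*)},itemsep=2pt]
\item $p(A_i)\le1$;
\item $v_i(A_i)\ge v_i(P)$ for every $P\subseteq M$ with $p_i(P)<1$;
\item $\sum_{g\in M}\max\{p_i(g)-p(g),0\}\le C\log^4m$.
\end{enumerate}
\end{theorem}

The bound in c) is a total over all goods, so it applies to every group at once.

\begin{theorem}\label{thm:responsive}
Every instance with responsive valuations has a complete allocation that is \gmms{} with slack $O(\log^4m)$.
\end{theorem}

\begin{proof}
Take $\mathcal A$ from Theorem~\ref{thm:prices} and let $d=\lfloor C\log^4m\rfloor+1$. For $i\in J$, parts a) and c) give $p_i(A_J)<|J|+d$. So every partition of $A_J$ into $|J|+d$ parts has a part $P$ with $p_i(P)<1$, and $v_i(P)\le v_i(A_i)$ by b).
\end{proof}

We prove Theorem~\ref{thm:prices} in three steps. Lemma~\ref{lem:market} gives an equilibrium in lotteries over baskets of slots. Lemma~\ref{lem:baskets} selects one basket per agent, and Lemma~\ref{lem:fill} fills the slots with goods. Throughout,
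\[
R=\lceil\log m\rceil,\qquad K=c_1\log m,\qquad L=c_2\log m,
\]
where $c_1,c_2\ge4$ are sufficiently large constants. In particular, $K\ge\max\{4,R\}$.

\subsection{The market}

The market has rounds $r=1,\dots,R$. A \emph{price system} $\pi$ gives every good $g$ a price $\pi_r(g)\in[0,2]$ in every round. We set $\pi_0(g)=2$.

\begin{definition}
A \emph{slot} is a pair $\sigma=(r,\Gamma)$ of a round and a nonempty set of goods. A \emph{charge} $t\in(0,1]$ is \emph{valid} for $\sigma$ if
\begin{equation}\label{eq:valid}
|\Gamma|\ge K2^r/t\qquad\text{and}\qquad\pi_r(g)\le t\le\pi_{r-1}(g)\quad\text{for all }g\in\Gamma.
\end{equation}
It is \emph{strictly valid} if, in addition, all the price inequalities are strict. A \emph{basket} is a multiset of at most $m$ slots. It is \emph{(strictly) affordable} if its slots have (strictly) valid charges that sum to at most $1$.
\end{definition}

The \emph{load} of a basket on $(g,r)$ is the sum of $1/|\Gamma|$ over its slots $(r,\Gamma)$ with $g\in\Gamma$. By \eqref{eq:valid}, an affordable basket has load at most $2^{-r}/K$ on $(g,r)$.

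A \emph{filling} of a basket $B$ is a set obtained by choosing distinct goods, one from each slot. Let $W_i(B)$ be the least value of a filling of $B$ to agent $i$, with $W_i(B)=\infty$ if there is none. Agent $i$ \emph{demands} $B$ if $B$ is affordable and $W_i(B)\ge W_i(B')$ for every strictly affordable basket $B'$.

\begin{lemma}\label{lem:market}
There are a price system $\pi$ and, for every agent, a lottery over baskets that she demands, with the following properties. Let $x_r(g)$ be the total expected load on $(g,r)$. Every good $g$ has a first round $e(g)\le R$ in which its price is zero, and
\begin{enumerate}[label=\textup{\alph*)},itemsep=2pt]
\item $x_r(g)=2^{-r}$ for $r<e(g)$, and $x_r(g)\le2^{-r}$ for $r=e(g)$;
\item no slot of a round $r>e(g)$ that contains $g$ has a valid charge;
\item $2^{-e(g)}\le1-\sum_rx_r(g)\le2\cdot2^{-e(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
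There are finitely many baskets, and the empty one is affordable. Every agent therefore demands some basket, for instance an affordable one that maximizes $W_i$. Valid charges lie in the compact interval $[1/m,1]$, so a fixed basket is affordable on a closed set of price systems. It is strictly affordable on an open set. Hence it is demanded by a given agent on a closed set.

Consider the correspondence on pairs of a price system and a profile of lotteries in which every agent chooses any lottery over baskets that she demands, while $\pi$ is chosen to maximize $\sum_{g,r}\pi_r(g)(x_r(g)-2^{-r})$. It has a closed graph and nonempty convex values, so it has a fixed point by Kakutani's theorem.

At the fixed point, $x_r(g)>2^{-r}$ would force $\pi_r(g)=2$. Then no slot of round $r$ containing $g$ has a valid charge, and $x_r(g)=0$, a contradiction. Thus $x_r(g)\le2^{-r}$, and $\pi_r(g)=0$ whenever the inequality is strict. No slot of round $R$ has a valid charge, because $K2^R>m$. So $\pi_R(g)=0$, the round $e(g)$ exists, and a) holds.

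If $\pi_{r-1}(g)=0$, then no slot of round $r$ containing $g$ has a valid charge, so $x_r(g)=0$ and $\pi_r(g)=0$. This gives b) by induction, and c) follows from a) and b).
\end{proof}

We fix $\pi$ for the rest of the section. For every basket in the support of a lottery we fix valid charges that sum to at most $1$. From now on, different occurrences of a slot are treated as different slots, and $\Gamma_\sigma$ and $t_\sigma$ denote the set and the charge of $\sigma$.

\subsection{Choosing one basket per agent}

\begin{lemma}\label{lem:baskets}
One can choose for every agent $i$ a basket $B_i$ that she demands, and for every slot $\sigma$ of these baskets a probability distribution $q_\sigma$ on $\Gamma_\sigma$, as follows. Let $\ell_r(g)$ be the sum of $q_\sigma(g)$ over the slots of round $r$, and let $\theta(g)=1-\sum_r\ell_r(g)$. Then
\begin{enumerate}[label=\textup{\alph*)},itemsep=2pt]
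\item $q_\sigma(g)\le2/|\Gamma_\sigma|$;
\item $\ell_r(g)\le2\cdot2^{-r}$ for all $r$, and $\ell_r(g)\ge\frac12\cdot2^{-r}$ for $r<e(g)$;
\item $\frac12\cdot2^{-e(g)}\le\theta(g)\le3\cdot2^{-e(g)}$.
\end{enumerate}
\end{lemma}

We will replace each lottery by a list of baskets and halve the lists repeatedly. The agents are split into two \emph{sides}, so that one side can correct the errors of the other.

In a \emph{state}, every agent has a list of baskets from the support of her lottery, with repetitions allowed, and every slot $\sigma$ in the lists has a distribution $q_\sigma$ on $\Gamma_\sigma$. All lists on one side have the same length $2^h$, and the \emph{weight} of that side is $2^{-h}$. The load $\ell^s_r(g)$ of side $s\in\{1,2\}$ is its weight times the sum of $q_\sigma(g)$ over its slots of round $r$. Put $\theta(g)=1-\sum_{s,r}\ell^s_r(g)$. A state is \emph{good} if
\begin{equation}\label{eq:good}
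q_\sigma(g)\le\frac2{|\Gamma_\sigma|},\qquad\ell^s_r(g)\le2^{-r},\qquad\ell^s_r(g)\ge\frac{2^{-r}}4\ \text{ when }r<e(g).
\end{equation}

\begin{lemma}[Halving]\label{lem:halving}
Consider a good state whose lists have length $m^{O(1)}$, and a side of weight $w\le1/2$. One can halve the lists of this side and modify the distributions of the other side so that, with $\eta=O\big(\sqrt{w\log m/K}\big)$, each $q_\sigma(g)$ is multiplied by a factor in $[1-\eta,1+\eta]$, each $\ell^s_r(g)$ changes by at most $\eta2^{-r}$, and each $\theta(g)$ changes by at most $\eta2^{-e(g)}$. The constant in $\eta$ does not depend on $c_1$.
\end{lemma}

\begin{proof}
Pair up the entries of each list on the side to be halved. For pair $j$, let $a^j_r(g)$ be the contribution of its first basket to the side's load on $(g,r)$ minus that of its second basket. We keep the first basket if $\chi_j=1$ and the second if $\chi_j=-1$. As the weight doubles, the load of this side changes by $E_r(g)=\sum_j\chi_ja^j_r(g)$. By \eqref{eq:valid}, \eqref{eq:good} and the budget of $1$ per basket,
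\begin{equation}\label{eq:a}
|a^j_r(g)|\le\frac{2w\,2^{-r}}K,\qquad\sum_j|a^j_r(g)|\le2^{-r},\qquad\sum_{r,g}\pi_r(g)|a^j_r(g)|\le2w.
\end{equation}

\smallskip\noindent\emph{The correction.}
Call the slots of the other side \emph{carriers}. Let $w'$ be their weight and, within this proof, let $\ell_r(g)$ be their load. Given the array $E$, set $D_1\equiv0$ and define, for $r=1,\dots,R$,
\begin{align*}
\xi_r(g)&=D_r(g)/\ell_r(g)\ \text{ if }r<e(g),\text{ and }\xi_r(g)=0\text{ otherwise},\\
\delta_\sigma&=\textstyle\sum_gq_\sigma(g)\,\xi_r(g)\quad\text{for every carrier $\sigma$ of round $r$},\\
F_r(g)&=\textstyle\sum_{\sigma}w'q_\sigma(g)\,\delta_\sigma,\quad\text{summed over the carriers of round $r$},\\
D_{r+1}(g)&=E_r(g)+F_r(g).
\end{align*}
Every carrier $\sigma$ of round $r$ replaces $q_\sigma(g)$ by $q_\sigma(g)(1-\xi_r(g)+\delta_\sigma)$; these numbers still sum to $1$. In words, the carriers of round $r$ release the excess $D_r(g)$ on each good and take the same total mass back in proportion to their distributions.

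The carriers' load on $(g,r)$ changes by $F_r(g)-D_r(g)$ if $r<e(g)$, and by $F_r(g)$ if $r=e(g)$. By Lemma~\ref{lem:market}b), there is no load in later rounds. Writing $e=e(g)$, the total load on $g$ therefore changes by
\begin{equation}\label{eq:telescope}
\sum_{r\le e}D_{r+1}(g)-\sum_{r<e}D_r(g)=D_e(g)+D_{e+1}(g).
\end{equation}

\smallskip\noindent\emph{The effect of one pair.}
All the quantities above are linear in $E$. We mark them with a superscript $j$ when they are computed from $a^j$ in place of $E$. Let $H_r=\sum_g\pi_{r-1}(g)|D^j_r(g)|$. Using first $\pi_r(g)\le t_\sigma$ and then $t_\sigma\le\pi_{r-1}(g)$ for $g\in\Gamma_\sigma$, we get
\[
\sum_g\pi_r(g)|F^j_r(g)|\le\sum_\sigma w't_\sigma|\delta^j_\sigma|\le\sum_g\pi_{r-1}(g)\,\ell_r(g)\,|\xi^j_r(g)|\le H_r.
\]
Thus $H_{r+1}\le H_r+\sum_g\pi_r(g)|a^j_r(g)|$, and $H_r\le2w$ for all $r$ by \eqref{eq:a}. Next, for a carrier $\sigma$ of round $r$, \eqref{eq:good} and \eqref{eq:valid} give
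\[
|\delta^j_\sigma|\le\frac{8\cdot2^r}{|\Gamma_\sigma|}\sum_{g\in\Gamma_\sigma}|D^j_r(g)|\le\frac8K\sum_{g\in\Gamma_\sigma}t_\sigma|D^j_r(g)|\le\frac{8H_r}K\le\frac{16w}K.
\]
Hence $|F^j_r(g)|\le16w2^{-r}/K$, and with \eqref{eq:a} we obtain $2^r|D^j_r(g)|\le36w/K$ for all $r$. Combining this with $H_r\le2w$,
\begin{equation}\label{eq:energy}
\sum_{r=1}^R\sum_g2^r\pi_{r-1}(g)\,D^j_r(g)^2\le\frac{72Rw^2}K.
\end{equation}

\smallskip\noindent\emph{Choosing the signs.}
Let $\beta^2=K/(72Rw^2)$. Define a vector $z_j$ with two blocks of coordinates. The first block is indexed by the pairs and equals the $j$th unit vector. The second is indexed by $(g,r)$ and has entries $\beta\sqrt{2^r\pi_{r-1}(g)}\,D^j_r(g)$. By \eqref{eq:energy}, $\|z_j\|^2\le2$. Let $z=\sum_j\chi_jz_j$.

Each $2^rE_r(g)$ equals $\langle u,z\rangle$ for the vector $u$ with entries $2^ra^j_r(g)$ in the first block. By \eqref{eq:a}, $\|u\|^2\le2w/K$. Each $\delta_\sigma$, for a carrier of round $r$, equals $\langle u,z\rangle$ for the vector $u$ whose nonzero entries are
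\[
\frac{q_\sigma(g)}{\ell_r(g)\,\beta\sqrt{2^r\pi_{r-1}(g)}}
\]
at the coordinates $(g,r)$ with $g\in\Gamma_\sigma$ and $r<e(g)$. Here \eqref{eq:good}, \eqref{eq:valid} and $R\le K$ give
\[
\|u\|^2\le|\Gamma_\sigma|\cdot\frac{(8\cdot2^r/|\Gamma_\sigma|)^2}{\beta^2\,2^r\,t_\sigma}\le\frac{64}{\beta^2K}=O(w/K).
\]
There are $m^{O(1)}$ such vectors $u$. By Theorem~\ref{thm:bana}, some choice of signs makes all $2^r|E_r(g)|$ and all $|\delta_\sigma|$ at most $\eta_0=O(\sqrt{w\log m/K})$.

It follows that $|F_r(g)|\le\eta_02^{-r}$, then $|D_r(g)|\le4\eta_02^{-r}$, and then $|\xi_r(g)|\le16\eta_0$. Together with \eqref{eq:telescope}, this proves all the claims with $\eta=17\eta_0$. For large $c_1$ we have $\eta<1$, so the new $q_\sigma$ are distributions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:baskets}]
By Carath\'eodory's theorem, we may assume that each lottery is supported on at most $mR+1$ baskets, without changing any $x_r(g)$. Let $b$ be the least integer with $n(mR+1)2^{-b}\le2^{-R}/(16R)$, so $2^b=m^{O(1)}$. Round the probabilities of each lottery to multiples of $2^{-b}$, keeping their sum and changing each by less than $2^{-b}$. This gives every agent a list of $2^b$ baskets. Let all $q_\sigma$ be uniform. The total load on each $(g,r)$ is now within $2^{-R}/(16R)$ of $x_r(g)$. Hence $\theta(g)$ is within $2^{-e(g)}/16$ of $1-\sum_rx_r(g)$.

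Assign the agents to sides independently and uniformly. Each agent contributes at most $2^{-r}/K$ to the load on $(g,r)$, and these contributions sum to at most $2\cdot2^{-r}$. By Hoeffding's inequality, the load of a side deviates from its mean by more than $2^{-r}/16$ with probability at most $2\exp(-K/256)$. For large $c_1$, a union bound gives a split with $|\ell^s_r(g)-x_r(g)/2|\le2^{-r}/8$ for all $s,r,g$.

Now apply Lemma~\ref{lem:halving} to the two sides alternately, until all lists have length $1$. Each weight $2^{-b},\dots,2^{-1}$ occurs twice, so the values of $\eta$ sum to $O(\sqrt{\log m/K})$. This is at most $1/8$ for large $c_1$. By induction, at all times we have $q_\sigma(g)\le\exp(1/8)/|\Gamma_\sigma|$ and
\[
\Big|\ell^s_r(g)-\frac{x_r(g)}2\Big|\le\frac{2^{-r}}4,\qquad\Big|\theta(g)-1+\sum_rx_r(g)\Big|\le\frac{2^{-e(g)}}4.
\]
By Lemma~\ref{lem:market}, every state is therefore good, and the last one satisfies a)--c).
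\end{proof}

\subsection{Filling the slots}

Fix the baskets and distributions of Lemma~\ref{lem:baskets}. They form a fractional matching, so the slots can be filled. We need a filling in which no agent sees too many of her favorite goods sold in late rounds. For a round $r$ and $t\in(0,1)$, let
\[
G_r(t)=\{g\in M:\pi_r(g)<t<\pi_{r-1}(g)\}.
\]
Let $T_{i,r,t}$ consist of the $\lceil K2^r/t\rceil$ highest goods of $G_r(t)$ in the order $\succeq_i$, or of all of $G_r(t)$ if it has fewer goods.

\begin{lemma}\label{lem:fill}
The slots of $B_1,\dots,B_n$ can be filled with distinct goods so that the following holds. Let $\rho(g)$ be the round of the slot that receives $g$, and let $\rho(g)=e(g)$ if no slot does. Then, for all $i$, $r$ and $t$,
\[
\big|\{g\in T_{i,r,t}:\rho(g)\ge r\}\big|\le85KL/t.
\]
\end{lemma}

\begin{proof}
Form a bipartite graph with the goods on one side, and the slots and one extra vertex $\bot$ on the other. Join a slot $\sigma$ to each $g\in\Gamma_\sigma$ by an edge of weight $q_\sigma(g)$, labeled with the round of $\sigma$. Join $\bot$ to each good $g$ by an edge of weight $\theta(g)$, labeled $e(g)$. Goods and slots have weighted degree $1$. The weighted degree of $\bot$ is $m$ minus the number of slots, a positive integer. We call these degrees \emph{capacities}. The graph has $\nu\le2m$ vertices.

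We first show that every cut has weight at least $1/4$. Let $X$ be a nonempty set of vertices with $\bot\notin X$, and let $S$ be its set of goods. If $S=\emptyset$, the cut has weight at least $1$. Otherwise, let $r$ be the least positive integer with $K2^r\ge4|S|$. Then $|S|2^{-r}\ge1/2$: this is clear if $r=1$, and otherwise minimality gives $|S|2^{-r}>K/8$.

Call an edge \emph{wide} if it ends at $\bot$ or at a slot of round at least $r$. The wide edges at any good weigh at least $2^{-r}/2$, by Lemma~\ref{lem:baskets}b) if $r<e(g)$ and by Lemma~\ref{lem:baskets}c) otherwise. So the wide edges at $S$ weigh at least $1/4$. Those ending at $\bot$ cross the cut. A slot $\sigma$ of round at least $r$ has $|\Gamma_\sigma|\ge4|S|$, so $q_\sigma(S)\le1/2$. Its edges contribute $q_\sigma(S)$ to the cut if $\sigma\notin X$, and $1-q_\sigma(S)\ge q_\sigma(S)$ if $\sigma\in X$. The cut thus has weight at least $1/4$.

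Now sample every edge independently, with probability the minimum of $1$ and $L$ times its weight. We want to assign every good along a sampled edge while respecting the capacities. Since the capacities of the slots and $\bot$ sum to $m$, such an assignment fills every slot. By Hall's theorem it exists unless some set $S$ of goods has a sampled neighborhood $Y$ of total capacity less than $|S|$. In that case the edges from $S$ to vertices outside $Y$ weigh strictly more than the edges from $Y$ to goods outside $S$. So they carry more than half the weight of the cut defined by $S\cup Y$, and none of them is sampled.

For a given cut of weight $\omega$ and a given choice of its side $S\cup Y$, this has probability at most $\exp(-L\omega/2)$. By Theorem~\ref{thm:karger}, at most $\nu^{4k}$ cuts have weight in $[k/4,(k+1)/4)$. The assignment therefore fails to exist with probability at most $\sum_{k\ge1}2\nu^{4k}\exp(-Lk/8)$, which is at most $1/4$ for large $c_2$.

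Finally, by Lemma~\ref{lem:baskets}, the edges at a good with label at least $r$ weigh at most $7\cdot2^{-r}$. For a fixed set $T$, the Chernoff bound shows that the number of such edges sampled at $T$ is at most $42L2^{-r}|T|+L$, except with probability $2^{-L}$. For fixed $i$ and $r$ there are only $O(m^2)$ distinct sets $T_{i,r,t}$, since $G_r(t)$ takes $O(m)$ values. For large $c_2$, this bound thus holds for all of them with probability at least $3/4$.

Fix a sample for which both events occur, and an assignment in it. Then $\rho(g)$ is the label of the edge used by $g$. The lemma follows from $|T_{i,r,t}|\le2K2^r/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
Fill the slots as in Lemma~\ref{lem:fill}. Give every agent $i$ the goods in the slots of $B_i$, and give all the remaining goods to agent $1$. Set $p(g)=\pi_{\rho(g)}(g)$. A good in a slot costs at most the charge of that slot, and every remaining good costs $0$. This proves a). Moreover, $A_i$ contains a filling of $B_i$, so $v_i(A_i)\ge W_i(B_i)$.

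Let $p_i(g)$ be the infimum of the charges that are strictly valid for some slot all of whose goods $g'$ satisfy $g'\succeq_ig$. If there is no such charge, let $p_i(g)=1$.

Suppose that $p_i(P)<1$. Then we can choose one such slot for every $g\in P$, with strictly valid charges that sum to at most $1$. These slots form a strictly affordable basket $B'$. By responsiveness, every filling of $B'$ is worth at least $v_i(P)$ to agent $i$. Since she demands $B_i$, we get $v_i(A_i)\ge W_i(B_i)\ge W_i(B')\ge v_i(P)$. This proves b).

For c), fix $t\in(0,1)$ different from all the prices $\pi_r(g)$, and consider a good $g$ with $p(g)<t<p_i(g)$. Let $r$ be the first round with $\pi_r(g)<t$. Then $g\in G_r(t)$ and $\rho(g)\ge r$. If $g\notin T_{i,r,t}$, then $T_{i,r,t}$ has $\lceil K2^r/t\rceil$ goods, all ranked above $g$, and $t$ is strictly valid for the slot $(r,T_{i,r,t})$. This contradicts $p_i(g)>t$. So $g\in T_{i,r,t}$, and by Lemma~\ref{lem:fill} there are at most $85RKL/t$ such goods in total. There are also at most $m$ of them. Hence
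\begin{align*}
\sum_g\max\{p_i(g)-p(g),0\}&=\int_0^1\big|\{g:p(g)<t<p_i(g)\}\big|\,dt\\
&\le1+\int_{1/m}^1\frac{85RKL}t\,dt=O(\log^4m).\qedhere
\end{align*}
\end{proof}

\section{Improved Guarantees for Additive Valuations}

For additive valuations we can remove the dependence on the number of goods, and we can translate the result into multiplicative terms.

\subsection{Slack independent of the number of goods}

\begin{theorem}\label{thm:additive}
Every instance with $n$ additive agents has a complete allocation that is \gmms{} with slack $O(\log^4n)$.
\end{theorem}

\begin{proof}
Let $\Lambda=c_3n^3$ and $D=C\log^4(n\Lambda+1)$, with $C$ as in Theorem~\ref{thm:prices}. We choose the integer constant $c_3$ so large that $\Lambda>2(n+D+1)^2$ for all $n\ge2$. If $m\le n\Lambda+1$, Theorem~\ref{thm:responsive} suffices, so assume otherwise.

We merge goods into \emph{items}, starting with one item per good. As long as there are more than $n\Lambda+1$ items, every agent lists her $\Lambda$ most valuable items, and we merge two items that are on no list. Let $\gamma_i$ be the value of agent $i$'s $\Lambda$th most valuable item at the end. The value of her $\Lambda$th most valuable item never decreases during the process, because listed items survive each merge. So every \emph{composite} item, i.e., every item with more than one good, is worth at most $2\gamma_i$ to her.

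Apply Theorem~\ref{thm:prices} to the $n\Lambda+1$ items, and let $\mathcal A$ be the resulting allocation of the goods. Put $d=\lceil D\rceil+3$. Suppose, towards a contradiction, that for some $i\in J$ the \emph{goods} of $A_J$ can be split into $|J|+d$ parts, each worth more than $v_i(A_i)$ to agent $i$.

We turn these parts into disjoint sets of items of $A_J$. Each part keeps its non-composite items. Let $y_s$ be the value of the other goods of part $s$, so that the $y_s$ sum to the value of the composite items of $A_J$. For $s=1,2,\dots$ in turn, give part $s$ a maximal collection of unused composite items of total value at most $y_s$. At that moment the unused composite items are worth at least $y_s$, so the collection is worth at least $y_s-2\gamma_i$. We obtain $|J|+d$ disjoint sets of items, each worth more than $v_i(A_i)-2\gamma_i$.

All the items together have personal price at most $n+D$ for agent $i$. So among her $\Lambda$ most valuable items there are two, $a$ and $a'$, with
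\[
p_i(a)+p_i(a')\le\frac{2(n+D)}\Lambda<\frac1{n+D+1}.
\]
Discard the at most two sets that contain $a$ or $a'$. At least $|J|+D+1$ sets remain, and their total personal price is at most $|J|+D$. One of them, $P$, therefore has $p_i(P)\le1-1/(n+D+1)$. Then $P\cup\{a,a'\}$ has personal price less than $1$ and value more than $v_i(A_i)$. This contradicts Theorem~\ref{thm:prices}b).
\end{proof}

\subsection{Multiplicative guarantees}

\begin{corollary}\label{cor:mult}
Let $\mathcal A$ be the allocation of Theorem~\ref{thm:additive} and let $d=O(\log^4n)$ be its slack. Let $i\in J\subseteq N$, $\mu=\bmu_i(|J|,A_J)$ and $0<\varepsilon<1/2$. If the goods of $A_J$ that are worth at most $\varepsilon\mu$ to agent $i$ have total value at least $d\mu/\varepsilon$, then $v_i(A_i)\ge(1-2\varepsilon)\mu$.
\end{corollary}

\begin{proof}
Assume $\mu>0$, and call these goods \emph{small}. Take a partition of $A_J$ into $|J|$ parts, each worth at least $\mu$. From each part $P$, remove small goods as long as the remainder stays worth at least $(1-2\varepsilon)\mu$. Either all its small goods are removed, or the removed value exceeds $v_i(P)-(1-\varepsilon)\mu\ge\varepsilon v_i(P)$. In both cases we remove at least an $\varepsilon$ fraction of the value of its small goods.

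The removed goods are thus worth at least $d\mu$ in total. Adding them one at a time, we form $d$ new parts, each of value between $(1-2\varepsilon)\mu$ and $\mu$. Hence $v_i(A_i)\ge\bmu_i(|J|+d,A_J)\ge(1-2\varepsilon)\mu$.
\end{proof}

\section{Discussion}

We have shown that a single allocation can meet the maximin share test in all groups at once, provided that each test uses polylogarithmically many extra bundles. We made no attempt to optimize the exponent $4$, and the fixed-point argument does not give an efficient algorithm. Three further questions seem worth pursuing. First, can the slack for a group $J$ be bounded by a polylogarithmic function of $|J|$ alone? Second, can our guarantee be combined with \efo{} or $2/3$-\gmms{} in one allocation, which would protect small groups as well? Third, can the assumption on small goods in Corollary~\ref{cor:mult} be dropped for large groups? A positive answer would show that the constant-factor loss in approximating \gmms{} comes from small groups only.

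\end{document}
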